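\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{eje}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\RP}{\widehat{\mathbb R}}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newcommand{\dH}{\dim_{\rm H}}
\newcommand{\dP}{\dim_{\rm P}}
\newcommand{\slope}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\title[Quotients of Birkhoff sums with arbitrary denominators]{The variational principle for quotients of Birkhoff sums with arbitrary denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
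We study the level sets of a quotient of Birkhoff sums for expanding interval maps with countably many full branches. The numerator and the denominator may both be unbounded, may change sign and need not be H\"older. We find the Hausdorff spectrum on the whole closed range of quotients of integrals. We prove that the exact conditional variational principle fails at no more than four levels, and that this bound is optimal. We also treat several quotients with different denominators, describe the regularity of the spectrum and give a formula for the packing spectrum. Examples come from continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

The multifractal analysis of an expanding map asks how large the set of orbits with a prescribed asymptotic behaviour is. Suppose that the map has finitely many branches and that we prescribe the limit of a quotient of Birkhoff sums. The answer is then a conditional variational principle: the dimension of the level set is the supremum of the dimensions of the invariant measures with the prescribed quotient of integrals. For H\"older data this number depends analytically on the level. See \cite{BS} for one quotient and \cite{BSS,C} for several. In these works the denominators are positive, or at least have non-negative integrals.

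With countably many branches the principle can fail, and the general results involve a limit over measures whose averages are only close to the level. For Birkhoff averages such formulas are due to Fan, Jordan, Liao and Rams \cite{FJLR}, and were extended to wider classes of maps by Jaerisch and Takahasi \cite{JT} and by Rush \cite{Ru}. Formulas without a limit are known for bounded potentials \cite{FJLR} and under growth conditions \cite{IJ1,A}. The case in which the denominator is $\log|T'|$ is studied in \cite{KU,JK}.

General quotients were considered by Iommi and Jordan \cite{IJ2}. Their potentials are locally H\"older, the numerator $\phi$ is bounded below, and the denominator satisfies $\psi\ge\eta>0$. Let $[\alpha_m,\alpha_M]$ be the range of levels and let $E$ be the interval spanned by the limit values of $\phi/\psi$ at the accumulation point of the branches. Their main result \cite[Theorem 1.3]{IJ2} gives the exact principle on $(\alpha_m,\alpha_M)\setminus E$ and a formula with a limit on $(\alpha_m,\alpha_M)\cap E$. The endpoints are not covered, and $E$ can be the whole range. Iommi, Jordan and Todd \cite{IJT} later obtained an exact principle at interior levels for the recurrent part of a Markov map, under an additional restriction on the denominator.

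In this paper we remove all these hypotheses on the sign and size of the potentials, as well as the H\"older condition. We include the endpoints and the level $\infty$. We show that the exact principle holds outside an explicit set of at most four levels, and we compute the dimension at those levels too.

We begin with the class of maps. Let $I=[0,1]$.

\begin{defi}\label{maps}
Let $\{I_n\}_{n\in\N}$ be non-degenerate closed subintervals of $I$ with disjoint interiors. Let $T:\bigcup_nI_n\to I$ be a map whose restriction to the interior of each $I_n$ extends to a $C^1$ diffeomorphism $I_n\to I$, with inverse $\tau_n$. For a word $w=w_1\cdots w_n$ put $|w|=n$, $\tau_w=\tau_{w_1}\circ\dots\circ\tau_{w_n}$ and $I_w=\tau_w(I)$. We call $T$ an \emph{expanding full-branch map} if
\begin{enumerate}
\item there is $\lambda_0>0$ such that $|\tau_w'|\le e^{-\lambda_0|w|}$ for all sufficiently long words $w$;
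\item the supremum over $|w|=n$ of the oscillation of $\log|T'|$ on the interior of $I_w$ is finite for $n=1$ and tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{defi}

\begin{eje}
The Gauss map $x\mapsto 1/x \bmod 1$ belongs to this class. So do the full-branch expanding-Markov-R\'enyi (EMR) maps of \cite{IJ2}.
\end{eje}

Let $\sigma$ be the shift on $\Sigma=\N^{\N}$, let $[w]$ be the cylinder of a word $w$, and let $\pi:\Sigma\to I$ be the coding map. The \emph{repeller} is $\Lambda=\pi(\Sigma)$. Since $\pi$ is injective off a countable set, we regard potentials and measures as defined on $\Sigma$. Put $\var_nu=\sup_{|w|=n}\sup_{x,y\in[w]}|u(x)-u(y)|$. As in \cite{FJLR}, our class of potentials is
\[
\U=\{u:\Sigma\to\R:\ \var_1u<\infty\text{ and }\var_nu\to0\}.
\]
It contains $\ell=\log|T'|$. We call $u\in\U$ \emph{locally H\"older} if $\var_nu$ decays exponentially.

Fix $\phi,\psi\in\U$, and write $\Phi=(\phi,\psi)$ and $S_nu=\sum_{j<n}u\circ\sigma^j$. Quotients take values in the projective line $\RP=\R\cup\{\infty\}$, with $0/0$ undefined. The level sets and the \emph{spectrum} are
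\[
J(\alpha)=\pi\left\{x\in\Sigma:\lim_{n\to\infty}\frac{S_n\phi(x)}{S_n\psi(x)}=\alpha\right\},\qquad b(\alpha)=\dH J(\alpha),
\]
where the quotient is required to be defined for all large $n$. Let $\M$ be the set of invariant probability measures for which $\ell$ and $\Phi$ are integrable. Let $\M_c\subset\M$ consist of those supported on $\{1,\dots,m\}^{\N}$ for some $m$. We write $h(\mu)$ for the entropy and $\lambda(\mu)=\int\ell\,d\mu$.

Two closed convex cones in the plane govern the spectrum. Let $\bar n=nnn\cdots$, $\Phi_n=\Phi(\bar n)$ and $\ell_n=\ell(\bar n)$. Define
\begin{align*}
C&=\text{the closed cone generated by }\textstyle\{\int\Phi\,d\mu:\mu\in\M\},\\
R&=\text{the recession cone of the closed convex hull of }\{\Phi_n/\ell_n:n\in\N\}.
\end{align*}
(The recession cone of a closed convex set $K$ is $\{v:K+v\subset K\}$.) For $v\in\R^2\setminus\{0\}$ put $\slope v=v_1/v_2\in\RP$, and for $K\subset\R^2$ put $\slope K=\{\slope v:v\in K,\ v\ne0\}$. Set
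\[
D=\slope C,\qquad E_*=\slope R,\qquad X=\slope{\partial C}\cup\slope{\partial R}.
\]
Thus $D$ is the closure of the set of quotients $\int\phi\,d\mu/\int\psi\,d\mu$, and $X$ has at most four points. To avoid a trivial case we assume that $D$ has more than one point. Finally, let $g_\alpha=\phi-\alpha\psi$ for $\alpha\in\R$ and $g_\infty=\psi$. With the convention $\sup\emptyset=-\infty$, define
\begin{align*}
\delta(\alpha)&=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M,\ \int g_\alpha\,d\mu=0\right\},\\
s_\infty(\alpha)&=\inf\Big\{s\in\R:\sum_ne^{qg_\alpha(\bar n)}|I_n|^s<\infty\text{ for some }q\in\R\Big\}.
\end{align*}

\begin{teo}\label{main}
Let $T$ be an expanding full-branch map, let $\phi,\psi\in\U$ and let $\alpha\in D$. Then $J(\alpha)\neq\emptyset$ and
\begin{equation}\label{all}
b(\alpha)=\begin{cases}\dH\Lambda&\text{if }\alpha\in E_*,\\ \max\{\delta(\alpha),s_\infty(\alpha)\}&\text{if }\alpha\notin E_*.\end{cases}
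\end{equation}
If $\alpha\notin X$, then
\begin{equation}\label{exact}
b(\alpha)=\delta(\alpha)=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M_c,\ \frac{\int\phi\,d\mu}{\int\psi\,d\mu}=\alpha\right\}.
\end{equation}
In particular $b=\delta$ at all but at most four points of $D$. There are positive locally constant potentials for the Gauss map for which $\delta<b$ at four points.
\end{teo}

In the setting of \cite{IJ2} we have $D=[\alpha_m,\alpha_M]$ and $\slope{\partial C}=\{\alpha_m,\alpha_M\}$. So the limit in \cite[Theorem 1.3]{IJ2} is needed at no more than two interior levels, the endpoints of $E_*$. Proposition \ref{criterion} gives a criterion for failure at such a level. Levels outside $D$ are discussed in Remark \ref{outside}.

We deduce Theorem \ref{main} from a result about $d$ quotients at once. Let $\Phi=(\Phi^1,\dots,\Phi^d)$ with $\Phi^i=(\phi^i,\psi^i)\in\U^2$. For $\alpha\in\RP^d$ define $J(\alpha)$ and $b(\alpha)$ by requiring $S_n\phi^i/S_n\psi^i\to\alpha_i$ for every $i$. Put $Q(\mu)=(\slope{\int\Phi^i\,d\mu})_{i\le d}$ for those $\mu\in\M$ for which this is defined, and let $D$ be the closure of the range of $Q$. With $P$ denoting the pressure, the \emph{free energy} (compare \cite{JK}) is
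\[
f(\xi)=\inf\{s\in\R:P(\xi\cdot\Phi-s\ell)\le0\},\qquad\xi=(\xi^1,\dots,\xi^d)\in(\R^2)^d,
\]
where $\inf\emptyset=\infty$. A \emph{lift} of $\alpha$ is one of the $2^d$ tuples $\theta=(\theta^1,\dots,\theta^d)$ of unit vectors with $\slope{\theta^i}=\alpha_i$. Let
\[
H(\theta)=\{\xi:\text{for each $i$, either }\xi^i=0\text{ or }\xi^i\cdot\theta^i>0\},\qquad B(\theta)=\inf_{H(\theta)}f.
\]

\begin{teo}\label{several}
For every $\alpha\in D$ the set $J(\alpha)$ is non-empty and
\begin{equation}\label{dual}
b(\alpha)=\max_{\theta\text{ lift of }\alpha}B(\theta)
=\lim_{\epsilon\to0}\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:\mu\in\M,\ \dist(Q(\mu),\alpha)<\epsilon\right\}.
\end{equation}
There is a closed set $X\subset\RP^d$, contained in finitely many Lipschitz hypersurfaces, such that for $\alpha\in D\setminus X$
\begin{equation}\label{exactd}
b(\alpha)=\sup\left\{\frac{h(\mu)}{\lambda(\mu)}:Q(\mu)=\alpha\right\}.
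\end{equation}
The last supremum can be taken over $\M$ or over $\M_c$.
\end{teo}

We return to one quotient. The next result describes the shape of the spectrum. Part (3) contains the analyticity statement of \cite[Theorem 1.4]{IJ2}. Part (4) shows that without a growth condition the spectrum can have a dense set of corners.

\begin{teo}\label{regular}
Let $\phi,\psi\in\U$.
\begin{enumerate}
\item For each $s\le\dH\Lambda$ the set $\{\alpha\in D:b(\alpha)\ge s\}$ is non-empty, closed and connected.
\item The function $b$ is locally Lipschitz on $D\setminus X$.
\item If $\phi,\psi,\ell$ are locally H\"older and $|\Phi_n|/\ell_n\to\infty$, then $b$ is real analytic on $\{\alpha\in D\setminus\slope{\partial C}:b(\alpha)<\dH\Lambda\}$.
\item Let $\gamma:[1,2]\to(0,1)$ be a primitive of $e^v$, where $v$ has bounded variation. There are a piecewise linear EMR map and locally constant potentials $\phi,\psi$, bounded below by a positive constant, with $D=[1,2]$ and $b=\gamma$.
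\end{enumerate}
\end{teo}

Our last theorem concerns packing dimension. Already for the repeller, this depends on the positions of the branches \cite{MU1}. For $A\subset\N$ let $N_r(A)$ be the least number of intervals of length $r$ which cover $\{\pi(\bar n):n\in A\}$. For a line or half-line $L\subset\R^2$ through the origin put
\begin{align*}
A(L,\epsilon,r)&=\{n:\dist(\Phi_n,L)\le\epsilon(|\Phi_n|+|\log r|)\},\\
\beta(L)&=\lim_{\epsilon\to0}\limsup_{r\to0}\frac{\log N_r(A(L,\epsilon,r))}{|\log r|}.
\end{align*}
Let $L_\alpha$ be the line spanned by the lifts of $\alpha$.

\begin{teo}\label{packing}
Let $\phi,\psi\in\U$. For every $\alpha\in D\setminus E_*$,
\[
\dP J(\alpha)=\max\{b(\alpha),\beta(L_\alpha)\}.
\]
If $\dH\Lambda=\dP\Lambda$, as for the Gauss map, this holds for every $\alpha\in D$.
\end{teo}

When $\alpha\in E_*$ and $\dH\Lambda<\dP\Lambda$ we prove only the inequality $\ge$.

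Section 2 collects the tools. Sections 3 and 4 prove the upper and lower bounds in \eqref{dual}, and Section 5 derives the exact formulas. Theorems \ref{regular} and \ref{packing} are proved in Sections 6 and 7. Section 8 treats the exceptional levels. Section 9 contains the examples, including the one with four exceptional levels.

\section{Preliminaries}

Until the end of Subsection \ref{sub:several} the number $d$ of quotients is arbitrary and no assumption is made on $D$.

\subsection{Thermodynamic formalism}
By summing variations we find a non-decreasing sequence $V_n=o(n)$ such that, for $|w|=n$, $x,y\in[w]$ and $t\in I$,
\begin{equation}\label{dist}
\begin{gathered}
|S_n\Phi(x)-S_n\Phi(y)|\le V_n,\qquad |S_n\ell(x)-S_n\ell(y)|\le V_n,\\
\big|\log|\tau_w'(t)|+S_n\ell(x)\big|\le V_n.
\end{gathered}
\end{equation}
In particular $\ell_n=-\log|I_n|+O(1)\to\infty$ and $\ell$ is bounded below. Also $\lambda(\mu)\ge\lambda_0$ for every invariant probability measure $\mu$. We write $\|\tau_w'\|=\sup_I|\tau_w'|$ and $\rho_w=\inf_I|\tau_w'|$.

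The \emph{pressure} of $u\in\U$ is
\[
P(u)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\exp\sup_{[w]}S_nu.
\]
It is finite exactly when $\sum_ne^{u(\bar n)}<\infty$. We use the following results of Mauldin and Urba\'nski; see \cite[Sections 2.1, 2.2, 2.6 and Lemma 4.8.8]{MU2}.

\begin{prop}\label{tf}
\begin{enumerate}
\item If $u\in\U$, then $P(u)=\sup_{\mu\in\M_c}(h(\mu)+\int u\,d\mu)$. Moreover $h(\mu)+\int u\,d\mu\le P(u)$ for every invariant probability measure $\mu$ with $u\in L^1(\mu)$.
\item Let $u_1,\dots,u_m$ be locally H\"older. The function $t\mapsto P(\sum t_ju_j)$ is real analytic on the interior of the set where it is finite. At an interior point, $\sum t_ju_j$ has a unique equilibrium measure $\mu_t$, each $u_j$ is $\mu_t$-integrable, and $\partial P/\partial t_j=\int u_j\,d\mu_t$. The second derivative in a direction $c$ is positive unless $\sum c_ju_j$ has the same integral for all measures in $\M_c$.
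\end{enumerate}
\end{prop}

\subsection{The free energy}
Since $\sum_{|w|=n}|I_w|\le1$, we have $P(-\ell)\le0$. Hence $h(\mu)\le\lambda(\mu)$ on $\M$. Proposition \ref{tf}(1) gives
\begin{equation}\label{fsup}
f(\xi)=\sup_{\mu\in\M_c}\frac{h(\mu)+\xi\cdot\int\Phi\,d\mu}{\lambda(\mu)}=\sup_{\mu\in\M}\frac{h(\mu)+\xi\cdot\int\Phi\,d\mu}{\lambda(\mu)}.
\end{equation}
So $f$ is convex and lower semicontinuous, and $0\le f(0)\le1$. If $s>f(\xi)$, then
\begin{equation}\label{neg}
P(\xi\cdot\Phi-s\ell)\le-(s-f(\xi))\lambda_0<0.
\end{equation}
Put
\[
\Gamma=\{\xi:f(\xi)<\infty\},\qquad\NN=\{\xi:\textstyle\xi\cdot\int\Phi\,d\mu\le0\text{ for all }\mu\in\M_c\}.
\]

\begin{lema}\label{cones}
\begin{enumerate}
\item The set $\Gamma$ is the convex cone $\{\xi:\sup_n\xi\cdot\Phi_n/\ell_n<\infty\}$. For $\xi\in\Gamma$ there are $c,c'\ge0$ with $\xi\cdot\Phi\le c\ell+c'$.
\item If $\zeta\in\NN$, then $\zeta\cdot S_n\Phi\le|\zeta|V_n$ for all $n$, $\zeta\cdot\int\Phi\,d\mu\le0$ for all $\mu\in\M$, and $f(\xi+\zeta)\le f(\xi)$ for all $\xi$. If $\zeta\notin\NN$, then $f(\zeta)>0$.
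\item If $d=1$, then $C=\NN^\circ$ and $R=\Gamma^\circ\subset C$. Here $K^\circ=\{v:\xi\cdot v\le0\text{ for all }\xi\in K\}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The point mass at $\bar n$ gives $f(\xi)\ge\xi\cdot\Phi_n/\ell_n$. Conversely, suppose that $\xi\cdot\Phi_n\le c\ell_n$ for all $n$, with $c\ge0$. Then $\xi\cdot\Phi\le c\ell+c'$ with $c'=(c+|\xi|)V_1$, and so $f(\xi)\le1+c+c'/\lambda_0$.

(2) Each cylinder of length $n$ contains a point $y$ with $\sigma^ny=y$, and $\zeta\cdot S_n\Phi(y)\le0$. The first claim follows from \eqref{dist}. For the second, integrate, divide by $n$ and let $n\to\infty$. The other two follow from \eqref{fsup}.

(3) By (2) we have $\NN=C^\circ$, and so $C=\NN^\circ$. By (1), $\Gamma$ is the cone of linear functionals which are bounded above on the closed convex hull of $\{\Phi_n/\ell_n\}$. The polar of this cone is the recession cone \cite[Corollary 14.2.1]{Ro}. Finally $\NN\subset\Gamma$, so $R\subset C$.
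\end{proof}

\subsection{Hausdorff and packing dimension}
We recall three facts from \cite[Chapter 2]{Fa}. Let $\nu$ be a probability measure on a compact set $Y\subset\R$. If $\nu(U)\le|U|^{s-o(1)}$ for intervals $U$ as $|U|\to0$, then $\dH Y\ge s$. If $\limsup_{r\to0}\log\nu([y-r,y+r])/\log r\ge s$ for every $y\in Y$, then $\dP Y\ge s$. Packing dimension is countably stable and lies between Hausdorff dimension and upper box dimension.

\section{Proof of the upper bound in Theorem \ref{several}}

Let $\mathcal W(\xi)$ be the set of words $w$ such that $\xi\cdot S_{|w|}\Phi(x)\ge0$ for some $x\in[w]$.

\begin{lema}\label{sum}
If $s>\max\{f(\xi),0\}$, then $\sum_{w\in\mathcal W(\xi)}\|\tau_w'\|^s<\infty$.
\end{lema}

\begin{proof}
If $w\in\mathcal W(\xi)$ has length $n$, then \eqref{dist} gives
\[
\|\tau_w'\|^s\le e^{sV_n}\exp\sup_{[w]}S_n(\xi\cdot\Phi-s\ell).
\]
By \eqref{neg}, the sum over words of length $n$ decays exponentially in $n$.
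\end{proof}

\begin{prop}\label{upper}
We have $\dH\Lambda\le f(0)$. If $s>0$ and $s>B(\theta)$ for every lift $\theta$ of $\alpha$, then $b(\alpha)\le s$.
\end{prop}

\begin{proof}
For each lift $\theta$ choose $\xi_\theta\in H(\theta)$ with $f(\xi_\theta)<s$. Suppose that the quotients at $x$ converge to $\alpha$. Along a subsequence, the tuple of directions $S_n\Phi^i(x)/|S_n\Phi^i(x)|$ converges to some lift $\theta$. Hence infinitely many prefixes of $x$ belong to $\mathcal W(\xi_\theta)$.

Thus, for every $m$, the intervals $I_w$ with $w\in\bigcup_\theta\mathcal W(\xi_\theta)$ and $|w|\ge m$ cover $J(\alpha)$. By Lemma \ref{sum}, the $s$-dimensional Hausdorff measure of $J(\alpha)$ is zero. The same argument with $\xi=0$ applies to $\Lambda$.
\end{proof}

Only the directions of the Birkhoff sums enter this proof. This is why no lower bound on the denominators is needed.

\section{Proof of the lower bound in Theorem \ref{several}}

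Call $\theta$ \emph{accessible} if $H(\theta)\cap\NN=\{0\}$. For $d=1$ this means that $\theta\in C$. By Lemma \ref{cones}(2), $B(\theta)\ge0$ for accessible $\theta$. The upper bound involves all choices of signs, whereas our construction of orbits requires an accessible one. The first lemma closes this gap.

\begin{lema}\label{signs}
If $\alpha\in D$, then the maximum of $B$ over the lifts of $\alpha$ is attained at an accessible lift.
\end{lema}

\begin{proof}
Take $\mu_k\in\M$ with $Q(\mu_k)\to\alpha$. Along a subsequence, the directions of the vectors $\int\Phi^i\,d\mu_k$ converge to a lift $\theta_0$. If $0\ne\xi\in H(\theta_0)$, then $\xi\cdot\int\Phi\,d\mu_k>0$ for some $k$, so $\xi\notin\NN$. Hence $\theta_0$ is accessible.

Among the lifts which maximise $B$, let $\theta$ differ from $\theta_0$ in as few coordinates as possible. Suppose that $0\ne\zeta\in H(\theta)\cap\NN$, and let $S=\{i:\zeta^i\ne0\}$ be the \emph{support} of $\zeta$. Let $\theta'$ agree with $\theta_0$ on $S$ and with $\theta$ off $S$. Since $\zeta\notin H(\theta_0)$, the lift $\theta'$ differs from $\theta_0$ in fewer coordinates than $\theta$ does.

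If $\xi\in H(\theta')$, then $\xi+t\zeta\in H(\theta)$ for large $t$. Therefore $B(\theta)\le f(\xi+t\zeta)\le f(\xi)$. It follows that $B(\theta')\ge B(\theta)$, contrary to the choice of $\theta$.
\end{proof}

The next lemma supplies the measures for both the approximate and the exact formulas.

\begin{lema}\label{sep}
Let $W\subset(\R^2)^d$ be non-empty and convex, with $tW=W$ for all $t>0$. Put $W^*=\{\xi:\xi\cdot v\ge0\text{ for all }v\in W\}$. If $W^*\cap\NN=\{0\}$ and $s<\inf_{W^*}f$, then there is $\mu\in\M_c$ with $\int\Phi\,d\mu\in W$ and $h(\mu)>s\lambda(\mu)$.
\end{lema}

\begin{proof}
Entropy is affine, so the set of points $(\int\Phi\,d\mu,\,h(\mu)-s\lambda(\mu))$ with $\mu\in\M_c$ is convex. Suppose that it misses the convex cone $W\times(0,\infty)$. Separating the two sets, we obtain $(\xi,c)\ne0$ with
\[
\xi\cdot\int\Phi\,d\mu+c\,(h(\mu)-s\lambda(\mu))\le0\le\xi\cdot v+ct
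\]
for all $\mu\in\M_c$, $v\in W$ and $t>0$. Thus $\xi\in W^*$ and $c\ge0$. If $c=0$, then $0\ne\xi\in W^*\cap\NN$. If $c>0$, then $f(\xi/c)\le s$ by \eqref{fsup}. Both conclusions contradict the hypotheses.
\end{proof}

Let $\R_+=[0,\infty)$. For a unit vector $\vartheta\in\R^2$ put $e_\vartheta(v)=\dist(v,\R_+\vartheta)$. We have $\big|v-|v|\vartheta\big|\le2e_\vartheta(v)$. So if $v_1,v_2,\dots\in\R^2$ and $t_m=\sum_{j\le m}|v_j|$, then
\begin{equation}\label{add}
\sum_{j\le m}e_\vartheta(v_j)=o(t_m)\quad\Longrightarrow\quad\sum_{j\le m}v_j=t_m\vartheta+o(t_m).
\end{equation}
For $k\in\N$ consider the product of open convex sectors
\[
W_k(\theta)=\{v\in(\R^2)^d:e_{\theta^i}(v^i)<|v^i|/(2k)\text{ for all }i\}.
\]

\begin{lema}\label{blocks}
Let $\theta$ be accessible, $s<B(\theta)$ and $k\in\N$. There is $\mu\in\M_c$ with $\int\Phi\,d\mu\in W_k(\theta)$ and $h(\mu)>s\lambda(\mu)$. There is also a finite non-empty set $\mathcal B_k$ of words of a common length $n_k$ such that
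\begin{enumerate}
\item $S_{n_k}\Phi(x)\in W_k(\theta)$ and $|S_{n_k}\Phi^i(x)|\ge1$ for all $w\in\mathcal B_k$, $x\in[w]$ and $i\le d$;
\item $\rho_w\le1/2$ for all $w\in\mathcal B_k$, and $\sum_{w\in\mathcal B_k}\rho_w^s\ge1$.
\end{enumerate}
\end{lema}

\begin{proof}
If $\xi\in W_k(\theta)^*$, then each $\xi^i$ is non-negative on a neighbourhood of $\theta^i$. Hence $W_k(\theta)^*\subset H(\theta)$, and Lemma \ref{sep} gives $\mu$.

On a finite full shift, every invariant measure is a weak* limit of ergodic measures whose entropies converge to its entropy. The two conditions on $\mu$ are open, so we may take $\mu$ ergodic. Let $\eta>0$ and let $n$ be large. By the Birkhoff and Shannon--McMillan--Breiman theorems, at least $e^{n(h(\mu)-\eta)}$ cylinders of length $n$ contain a point $x\in\operatorname{supp}\mu$ with
\[
\Big|\frac1nS_n\Phi(x)-\int\Phi\,d\mu\Big|<\eta,\qquad\Big|\frac1nS_n\ell(x)-\lambda(\mu)\Big|<\eta.
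\]
By \eqref{dist}, the corresponding words satisfy (1) and (2) if we first choose $\eta$ small and then $n$ large.
\end{proof}

Given $\mathcal B_k$, choose $M_k\ge1$ such that
\begin{equation}\label{Mk}
\rho_w\ge e^{-M_k}\quad\text{and}\quad|S_m\Phi(x)|\le M_k\qquad(w\in\mathcal B_k,\ x\in[w],\ m\le n_k).
\end{equation}
We now concatenate these words, in the spirit of \cite{GR,FJLR}.

\begin{prop}\label{lower}
If $\theta$ is an accessible lift of $\alpha$, then $J(\alpha)\ne\emptyset$ and $b(\alpha)\ge B(\theta)$.
\end{prop}

\begin{proof}
Fix $s<B(\theta)$. Let $k(j)\to\infty$ so slowly that $M_{k(j)}=o(j)$. Let $Y$ be the set of sequences $\omega_1\omega_2\cdots$ with $\omega_j\in\mathcal B_{k(j)}$.

Fix $x\in Y$ and $i\le d$, and let $v_j$ be the Birkhoff sum of $\Phi^i$ along the $j$th block of $x$. Then $|v_j|\ge1$ and $e_{\theta^i}(v_j)\le|v_j|/k(j)$, so \eqref{add} applies with $t_m\ge m$. An incomplete block after the first $m$ blocks contributes at most $M_{k(m+1)}=o(t_m)$. Hence the direction of $S_n\Phi^i(x)$ tends to $\theta^i$. This shows that $\pi(Y)\subset J(\alpha)$.

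For the dimension we may assume that $s>0$. Choose the blocks independently, giving $w\in\mathcal B_{k(j)}$ a probability proportional to $\rho_w^s$. This probability is at most $\rho_w^s$. Let $\nu$ be the resulting measure on $Y$.

Given $r<1$, cut each sequence of $Y$ at the first $j$ with $\rho_{\omega_1}\cdots\rho_{\omega_j}\le r$. Then $j\le1+\log_2(1/r)$. The words $\omega$ obtained in this way have intervals $I_\omega$ with disjoint interiors, and
\[
\nu[\omega]\le r^s,\qquad|I_\omega|\ge re^{-M_{k(j)}}=r^{1+o(1)},
\]
uniformly as $r\to0$. An interval $U$ of length $r$ meets at most $2+r^{-o(1)}$ of them. Thus $\pi_*\nu(U)\le r^{s-o(1)}$ and $\dH\pi(Y)\ge s$.
\end{proof}

Taking $\Phi$ constant and equal to $\theta$ in Propositions \ref{upper} and \ref{lower} recovers Bowen's formula
\[
\dH\Lambda=f(0).
\]

\begin{proof}[Proof of \eqref{dual}]
Lemma \ref{signs} and Propositions \ref{upper} and \ref{lower} give $J(\alpha)\ne\emptyset$ and the first equality. By Lemmas \ref{signs} and \ref{blocks}, the limit in \eqref{dual} is at least $b(\alpha)$.

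Conversely, let $\mu_k\in\M$ satisfy $Q(\mu_k)\to\alpha$ and $h(\mu_k)/\lambda(\mu_k)\to s$. Pass to a subsequence along which the directions of the vectors $\int\Phi^i\,d\mu_k$ converge to a lift $\theta$. For $\xi\in H(\theta)$ we have $\xi\cdot\int\Phi\,d\mu_k\ge0$ for large $k$, and so $s\le f(\xi)$ by \eqref{fsup}. Therefore $s\le B(\theta)\le b(\alpha)$.
\end{proof}

\section{Proof of the exact formulas in Theorems \ref{main} and \ref{several}}

\subsection{Several quotients}\label{sub:several}
For $K\in\{\NN,\Gamma\}$ and $S\subset\{1,\dots,d\}$ define an open subset of the torus $(S^1)^d$ by
\[
O_{K,S}=\{\theta:H(\theta)\text{ contains an element of $K$ with support }S\}.
\]
Let $X$ be the set of levels which have a lift in one of the finitely many boundaries $\partial O_{K,S}$. This is a closed set.

If $d=1$, then $O_{K,\emptyset}=S^1$ and $O_{K,\{1\}}=S^1\setminus K^\circ$. By Lemma \ref{cones}(3), we then have $X=\slope{\partial C}\cup\slope{\partial R}$, as in the introduction.

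\begin{lema}
The set $X$ is contained in finitely many Lipschitz hypersurfaces.
\end{lema}

\begin{proof}
Use angles as coordinates, and let $O=O_{K,S}$. For fixed $\zeta$ the set $\{\theta:\zeta\in H(\theta)\}$ is a product of circles and open half-circles. So $O$ is a union of open cubes of side $\pi$. Taking a limit of such cubes, we see that each $\theta\in\partial O$ lies in the closure of an open cube of side $\pi$ contained in $O$. Hence there is $\varepsilon\in\{-1,1\}^d$ with $\theta+\prod_i\varepsilon_i(0,1)\subset O$.

Cover the torus by finitely many cubes of side $1/2$. In one of them, consider the points of $\partial O$ with a given $\varepsilon$. Since $O\cap\partial O=\emptyset$, no two of these points differ by a vector of the open orthant $\prod_i\varepsilon_i(0,\infty)$. This orthant contains a circular cone with axis $\varepsilon$. The points therefore lie on a Lipschitz graph over $\varepsilon^\perp$. Finally, the projection $(S^1)^d\to\RP^d$ is a local isometry for the angular metrics.
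\end{proof}

\begin{proof}[Proof of \eqref{exactd}]
Let $\alpha\in D\setminus X$, and let $\theta$ be an accessible lift with $B(\theta)=b(\alpha)$. Put $W=\prod_i(0,\infty)\theta^i$, so that $W^*=\{\xi:\xi^i\cdot\theta^i\ge0\text{ for all }i\}$.

Suppose that $\xi\in K\cap W^*$ has support $S$. Then $\theta$ lies in the closure of $O_{K,S}$, and hence in $O_{K,S}$. Thus there is $\zeta\in K\cap H(\theta)$ with the same support as $\xi$.

For $K=\NN$, accessibility gives $\zeta=0$ and so $\xi=0$. That is, $W^*\cap\NN=\{0\}$. For $K=\Gamma$, we have $(1-t)\xi+t\zeta\in H(\theta)$ for $0<t<1$. Hence $B(\theta)\le(1-t)f(\xi)+tf(\zeta)$, and letting $t\to0$ gives $B(\theta)\le\inf_{W^*}f$.

By Lemma \ref{sep}, for each $s<b(\alpha)$ there is $\mu\in\M_c$ with $Q(\mu)=\alpha$ and $h(\mu)>s\lambda(\mu)$. By \eqref{dual}, the supremum over $\M$ is at most $b(\alpha)$. This completes the proof of Theorem \ref{several}.
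\end{proof}

\subsection{One quotient}
For the rest of the paper $d=1$. Put $\xi_\alpha=(1,-\alpha)$ for $\alpha\in\R$ and $\xi_\infty=(0,1)$. Then $g_\alpha=\xi_\alpha\cdot\Phi$, and $\xi_\alpha$ is orthogonal to the lifts $\pm\theta$ of $\alpha$. Define
\[
F(\alpha)=\inf_{q\in\R}f(q\xi_\alpha).
\]
If $\alpha\notin E_*$, then $\pm\theta\notin\Gamma^\circ$. So there are
\begin{equation}\label{zeta}
\zeta_+,\zeta_-\in\Gamma\quad\text{with}\quad\zeta_+\cdot\theta>0>\zeta_-\cdot\theta.
\end{equation}
For positive denominators, part (2) of the next lemma is essentially \cite[Lemma 3.3]{IJT}.

\begin{lema}\label{F}
Let $\alpha\in D$.
\begin{enumerate}
\item We have $\max\{\delta(\alpha),s_\infty(\alpha)\}\le F(\alpha)\le b(\alpha)$.
\item If $\alpha\notin\slope{\partial C}$, then $\delta(\alpha)=F(\alpha)$.
\item If $\alpha\in E_*$, then $b(\alpha)=\dH\Lambda$.
\item If $\alpha\notin E_*$, then $b(\alpha)=F(\alpha)$. Moreover, for each $s>b(\alpha)$ there are $\xi_+,\xi_-$ with $f(\xi_\pm)<s$ and $\xi_+\cdot\theta>0>\xi_-\cdot\theta$.
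\end{enumerate}
\end{lema}

\begin{proof}
(1) The inequality $\delta\le F$ follows from \eqref{fsup}. If $s>f(q\xi_\alpha)$, then $qg_\alpha-s\ell$ has finite pressure, so $s\ge s_\infty(\alpha)$. Now let $s>b(\alpha)$. By \eqref{dual}, the convex set $\{f<s\}$ meets both $H(\theta)$ and $H(-\theta)$. It therefore meets the line $\R\xi_\alpha$, so $F(\alpha)<s$.

(2) One lift of $\alpha$ is interior to $C$, so $\R\xi_\alpha\cap\NN=\{0\}$. Apply Lemma \ref{sep} with $W=L_\alpha$, for which $W^*=\R\xi_\alpha$.

(3) If $\theta\in R$, then $H(\theta)\cap\Gamma=\{0\}$ and $B(\theta)=f(0)$.

(4) If $f(q\xi_\alpha)<s$, take $\xi_\pm=(1-t)q\xi_\alpha+t\zeta_\pm$ with $t>0$ small. By convexity $f(\xi_\pm)<s$. Thus $B(\pm\theta)\le F(\alpha)$, and (1) finishes the proof.
\end{proof}

It remains to treat the edges of $C$. The compactness argument below is related to the one used for bounded potentials in \cite{FJLR}.

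\begin{lema}\label{edge}
If $\alpha\in\slope{\partial C}\setminus E_*$, then $F(\alpha)=\max\{\delta(\alpha),s_\infty(\alpha)\}$.
\end{lema}

\begin{proof}
The line $L_\alpha$ supports $C$. So we can choose $\xi\in\{\xi_\alpha,-\xi_\alpha\}$ with $-\xi\in\NN$. Put $g=\xi\cdot\Phi$. Then $g$ has non-negative integrals on $\M_c$; in particular $g(\bar n)\ge0$. By Lemma \ref{cones}(2), $S_ng\ge-|\xi|V_n$.

By Lemma \ref{F}(1), it suffices to show that $\delta(\alpha)\ge s$ whenever $s_\infty(\alpha)<t<s<F(\alpha)$. Since $g(\bar n)\ge0$, there is $q\ge0$ with $P(-qg-t\ell)<\infty$. For each integer $k>q$ we have $f(-k\xi)>s$, so there is $\mu_k\in\M_c$ with
\begin{equation}\label{muk}
h(\mu_k)-k\int g\,d\mu_k-s\lambda(\mu_k)>0.
\end{equation}
Combining this with Proposition \ref{tf}(1) gives
\[
(k-q)\int g\,d\mu_k+(s-t)\lambda(\mu_k)\le P(-qg-t\ell).
\]
Thus $\lambda(\mu_k)$ is bounded and $\int g\,d\mu_k\to0$.

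As $\ell_n\to\infty$, we have $\sup_k\mu_k\{x:x_1>m\}\to0$ as $m\to\infty$. By invariance the sequence $(\mu_k)$ is tight. Pass to a subsequence converging weakly to an invariant probability measure $\mu$. The functions $\ell$ and $g$ are continuous and bounded below, so $\lambda(\mu)<\infty$ and $\int g\,d\mu\le0$. The bound $S_ng\ge-|\xi|V_n$ then gives $\int g\,d\mu=0$.

Write the vectors $\zeta_\pm$ of \eqref{zeta} in the basis $\theta,\xi$. Lemma \ref{cones}(1) shows that $|\theta\cdot\Phi|\le c(|g|+|\ell|+1)$ for some $c$. Hence $\mu\in\M$.

Put $u=-qg-s\ell$. Fix $n$, and let $a_w=\exp\sup_{[w]}S_nu$ for $|w|=n$. Then $\sum_wa_w<\infty$. By \eqref{muk},
\[
0\le n\Big(h(\mu_k)+\int u\,d\mu_k\Big)\le\sum_{|w|=n}\mu_k[w]\log\frac{a_w}{\mu_k[w]}.
\]
The term indexed by $w$ is at most $a_w$, and $\mu_k[w]\to\mu[w]$. Fatou's lemma and \eqref{dist} now give
\[
0\le-\sum_{|w|=n}\mu[w]\log\mu[w]+n\int u\,d\mu+o(n).
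\]
The partition into cylinders of length one has $\mu$-entropy at most $-\sum_m\mu[m]\log|I_m|$, which is finite. Dividing by $n$ and letting $n\to\infty$, we obtain $h(\mu)\ge s\lambda(\mu)$. Thus $\delta(\alpha)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Non-emptiness is part of Theorem \ref{several}. Formula \eqref{all} follows from Lemmas \ref{F} and \ref{edge}. Formula \eqref{exact} follows from \eqref{exactd} and Lemma \ref{F}(1). The last assertion is Example \ref{four}.
\end{proof}

\begin{rem}\label{outside}
Suppose that $\inf\psi>0$. Then $|S_n\Phi|\ge n\inf\psi$, and by Lemma \ref{cones} every limit direction of $S_n\Phi(x)$ lies in $C$. So $J(\alpha)=\emptyset$ for $\alpha\notin D$, and Theorem \ref{main} covers all non-empty level sets.

For general $\psi$, no formula in terms of invariant measures can hold outside $D$. Let $\Phi$ depend only on the first digit, with $\Phi_1=\Phi_2=0$, $\Phi_3=(1,1)$ and $\Phi_n=(2,1)$ for $n\ge4$. Then $D=[1,2]$ and $J(5)=\emptyset$. Adding the coboundary $4(1_{[3]}-1_{[3]}\circ\sigma)$ to $\phi$ changes no integral. However, $J(5)$ then contains $\pi(3\{1,2\}^{\N})$, which has positive dimension.
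\end{rem}

\section{Proof of Theorem \ref{regular}}

\begin{proof}[Proof of (1)]
Let $s\le f(0)$. Then $B(\theta)\ge s$ if and only if $\theta\in\{f<s\}^\circ$. By \eqref{dual} and Lemma \ref{signs},
\[
\{\alpha\in D:b(\alpha)\ge s\}=\slope{C\cap\{f<s\}^\circ}.
\]
The image in $\RP$ of a closed convex cone is closed and connected.

If $s<f(0)$, there is $\mu\in\M_c$ with $h(\mu)>s\lambda(\mu)$. We have $\int g_\alpha\,d\mu=0$ for some $\alpha\in D$, and then $b(\alpha)\ge\delta(\alpha)>s$. Non-emptiness for $s=f(0)$ follows by compactness.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\alpha_0\in D\setminus X$. If $\alpha_0\in E_*$, then one of its lifts is interior to $R$, and $b$ is constant near $\alpha_0$. Otherwise $b=F$ near $\alpha_0$. Exchanging $\phi$ and $\psi$ if necessary, we assume that $\alpha_0\in\R$.

The function $g_{\alpha_0}$ has integrals of both signs on $\M_c$. By \eqref{fsup} there is $c>0$ such that $f(q\xi_\alpha)\ge c|q|$ for all $q$ and all $\alpha$ near $\alpha_0$. By lower semicontinuity, $F(\alpha)=f(q_\alpha\xi_\alpha)$ for some $q_\alpha$ with $|q_\alpha|\le1/c$.

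Take $\zeta_\pm$ as in \eqref{zeta} for $\alpha_0$, and let $\alpha,\alpha'$ be near $\alpha_0$. The numbers $\zeta_\pm\cdot(\alpha',1)$ have opposite signs and are bounded away from zero. Also $q_\alpha\xi_\alpha\cdot(\alpha',1)=q_\alpha(\alpha'-\alpha)$. So for one choice of sign and some $0\le t=O(|\alpha'-\alpha|)$, the vector $(1-t)q_\alpha\xi_\alpha+t\zeta_\pm$ is a multiple of $\xi_{\alpha'}$. Convexity gives
\[
F(\alpha')\le(1-t)F(\alpha)+tf(\zeta_\pm)\le F(\alpha)+O(|\alpha'-\alpha|).
\]
Now exchange $\alpha$ and $\alpha'$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\alpha_0\in D\setminus\slope{\partial C}$ with $b(\alpha_0)<f(0)$. Then $\alpha_0\notin E_*$, and we keep the notation of the previous proof. The minimiser $q_0=q_{\alpha_0}$ is not zero. The convex cone $\Gamma$ contains $q_0\xi_{\alpha_0}$, and it contains the vectors $\zeta_\pm$, one on each side of the line $\R\xi_{\alpha_0}$. Hence $q_0\xi_{\alpha_0}$ is interior to $\Gamma$.

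Let $\xi$ be interior to $\Gamma$. Applying Lemma \ref{cones}(1) to small perturbations of $\xi$ along the coordinate axes, we find $c,\epsilon>0$ with $\xi\cdot\Phi_n\le c\ell_n-\epsilon|\Phi_n|$. By the growth hypothesis, $\xi\cdot\Phi_n/\ell_n\to-\infty$. So $P(\xi\cdot\Phi-s\ell)$ is finite for every $s\in\R$. It follows that
\[
p(\alpha,q,s)=P(qg_\alpha-s\ell)
\]
is analytic near $z_0=(\alpha_0,q_0,b(\alpha_0))$.

We conclude with the implicit function theorem, as in \cite{BS,IJ2}. By continuity in $s$ and minimality of $q_0$, we have $p(z_0)=0$ and $p(\alpha_0,q,b(\alpha_0))\ge0$ for $q$ near $q_0$. Thus $\partial_qp(z_0)=0$. Proposition \ref{tf}(2) gives $\partial_sp(z_0)<0$ and $\partial_q^2p(z_0)>0$. The equations $p=\partial_qp=0$ therefore have an analytic solution $(q(\alpha),s(\alpha))$ near $\alpha_0$.

Since $p(\alpha,q(\alpha),s(\alpha))=0$, we have $F(\alpha)\le s(\alpha)$. By convexity $p(\alpha,q,s(\alpha))\ge0$ for all $q$, and so $F(\alpha)\ge s(\alpha)$ by \eqref{neg}. Hence $b(\alpha)=s(\alpha)$ near $\alpha_0$.
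\end{proof}

\begin{proof}[Proof of (4)]
Write $e^v=pq$, where $p$ is positive and non-decreasing and $q$ is positive and non-increasing. Considering the cases $\alpha'>\alpha$ and $\alpha'<\alpha$ separately, we obtain
\begin{equation}\label{support}
\gamma(\alpha')\le\gamma(\alpha)+q(\alpha)p(\alpha')(\alpha'-\alpha)\qquad(\alpha,\alpha'\in[1,2]).
\end{equation}
Let $(\alpha_k)$ be dense in $[1,2]$. Put $t_k=ck^2$ and $m_k=\lfloor2^{-k}e^{\gamma(\alpha_k)t_k}\rfloor$, with $c$ so large that every $m_k\ge1$. For each $k$ take a group of $m_k$ intervals of length $e^{-t_k}$. The total length is at most $1$. So the intervals can be placed side by side in $I$, accumulating only at $0$.

Let $T$ map each interval linearly onto $I$. On the $k$th group put $\psi=p(\alpha_k)t_k$ and $\phi=\alpha_k\psi$. Then $D=[1,2]$ and $R=\{0\}$. By \eqref{support},
\[
P\big(-q(\alpha)g_\alpha-\gamma(\alpha)\ell\big)\le\log\sum_km_ke^{-\gamma(\alpha_k)t_k}\le0.
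\]
Hence $b=F\le\gamma$. The uniform Bernoulli measure on the $k$th group gives $b(\alpha_k)\ge(\log m_k)/t_k=\gamma(\alpha_k)-o(1)$. By part (1), $b$ is upper semicontinuous, and therefore $b\ge\gamma$.
\end{proof}

\section{Proof of Theorem \ref{packing}}

\begin{lema}\label{packup}
If $\alpha\in D\setminus E_*$, then $\dP J(\alpha)\le\max\{b(\alpha),\beta(L_\alpha)\}$.
\end{lema}

\begin{proof}
Let $s$ exceed this maximum. Write $L=L_\alpha$ and $e(v)=\dist(v,L)$. Take $\xi_\pm$ from Lemma \ref{F}(4), and put $\mathcal W=\mathcal W(\xi_+)\cup\mathcal W(\xi_-)$. There are $c>0$ and $\epsilon_0\in(0,1)$ such that
\begin{equation}\label{coer}
\max\{\xi_+\cdot v,\,\xi_-\cdot v\}\ge c|v|\quad\text{whenever }e(v)\le\epsilon_0|v|.
\end{equation}
For $0<\epsilon<\epsilon_0$ and a word $\omega$, let
\[
Y_\omega=\{x\in[\omega]:e(S_n\Phi(x))\le\epsilon|S_n\Phi(x)|\text{ for all }n\ge|\omega|\}.
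\]
The countably many sets $\pi(Y_\omega)$ cover $J(\alpha)$. We estimate their upper box dimension.

Let $r>0$ be small and $x\in Y_\omega$. Let $w$ be the longest prefix of $x$ with $\|\tau_w'\|\ge r$. Put $n=|w|\ge|\omega|$ and $a=x_{n+1}$. Then $w\in\mathcal W$, and $\pi(x)$ is within $r$ of $\tau_w(\pi(\bar a))$.

We have $n=O(|\log r|)$ and $S_n\ell(x)\le|\log r|+V_n$. By \eqref{coer} and Lemma \ref{cones}(1), it follows that $|S_n\Phi(x)|\le K|\log r|$, where $K\ge1$ does not depend on $\epsilon$, $\omega$, $x$ or $r$. Therefore
\[
e(\Phi(\sigma^nx))\le\epsilon\big(|S_n\Phi(x)|+|S_{n+1}\Phi(x)|\big)\le\epsilon\big(2K|\log r|+|\Phi(\sigma^nx)|\big).
\]
Since $|\Phi(\sigma^nx)-\Phi_a|\le V_1$, for small $r$ we obtain $a\in A:=A(L,3K\epsilon,r)$.

Put $t_w=r/\|\tau_w'\|$. We have shown that $\pi(Y_\omega)$ can be covered by $\sum_wN_{t_w}(A)$ intervals of length $3r$, where the sum is over $w\in\mathcal W$ with $t_w\le1$.

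Assume that $\epsilon$ is so small that $N_t(A(L,3K\sqrt\epsilon,t))\le t^{-s}$ for all small $t$. If $t\le r^{\sqrt\epsilon}$, then $A\subset A(L,3K\sqrt\epsilon,t)$, and so $N_t(A)\le t^{-s}$ when $r$ is small. If $r^{\sqrt\epsilon}<t\le1$, then $N_t(A)\le2/t\le2r^{-\sqrt\epsilon}t^{-s}$. The number of intervals is thus at most
\[
2r^{-s-\sqrt\epsilon}\sum_{w\in\mathcal W}\|\tau_w'\|^s.
\]
The sum is finite by Lemma \ref{sum}. Hence $\dP J(\alpha)\le s+\sqrt\epsilon$ for all small $\epsilon$.
\end{proof}

For the lower bound we insert very large digits at sparse positions. Each is preceded by a stretch of orbit which is long enough to absorb its effect on the quotient. The contraction along that stretch is negligible at the scale of the digit.

\begin{lema}\label{packlow}
If $\alpha\in D$, then $\dP J(\alpha)\ge\beta(L_\alpha)$.
\end{lema}

\begin{proof}
Let $\theta\in C$ be a lift of $\alpha$. From the definition, $\beta(L_\alpha)=\max\{\beta(\R_+\theta),\beta(-\R_+\theta)\}$. Suppose that $-\theta\notin C$. Since $\Phi_n\in C$, there is $c\in(0,1)$ with
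\[
\dist(\Phi_n,-\R_+\theta)\ge c|\Phi_n|\ge c\dist(\Phi_n,\R_+\theta)\qquad\text{for all }n.
\]
In that case $\beta(-\R_+\theta)\le\beta(\R_+\theta)$. So in every case we can choose the lift $\theta\in C$ with $\beta(\R_+\theta)=\beta(L_\alpha)$. We may assume that this number is positive, and we fix $0<s<\beta(L_\alpha)$.

For every $\epsilon>0$ there are arbitrarily small $r$ with the following property: $A(\R_+\theta,\epsilon,r)$ contains a finite set of at least $r^{-s}$ digits $a$ whose intervals $I_a$ are at mutual distance at least $r$. Indeed, take a maximal $r$-separated set of the points $\pi(\bar a)$, order it, and keep every third point.

Apply Lemma \ref{blocks} with exponent $-1$. Pick $w_k\in\mathcal B_k$, and let $M_k$ be as in \eqref{Mk}. Put $\epsilon_k=1/(2k^2M_k)$. We choose inductively $r_k<1$ and a set $A_k\subset A(\R_+\theta,\epsilon_k,r_k)$ as in the previous paragraph, and we put $m_k=\lceil|\log r_k|/(kM_k)\rceil$. With $r_0=1$, we take $r_k$ so small that
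\[
r_k\le r_{k-1}^4,\qquad\epsilon_k|\log r_k|\ge2V_1+1,\qquad m_k\ge kM_{k+1}.
\]
We also require $\rho_\omega\ge r_k^{1/k}$ for each of the finitely many words $\omega=w_1^{m_1}a_1\cdots w_{k-1}^{m_{k-1}}a_{k-1}$ with $a_j\in A_j$. Let
\[
Y=\{w_1^{m_1}a_1w_2^{m_2}a_2\cdots:\ a_k\in A_k\}.
\]

We first show that $\pi(Y)\subset J(\alpha)$. Split $x\in Y$ into blocks, each a copy of some $w_k$ or a single digit $a_k$. Let $v_j$ be the Birkhoff sum of $\Phi$ along the $j$th block, and let $k(j)$ be the index $k$ of that block. For a copy of $w_k$ we have $|v_j|\ge1$ and $e_\theta(v_j)\le|v_j|/k$. For the digit $a_k$ we have
\[
e_\theta(v_j)\le\epsilon_k(|v_j|+|\log r_k|)+2V_1\le(|v_j|+m_k)/k.
\]
Distribute the term $m_k/k$ over the preceding $m_k$ copies of $w_k$. This gives
\[
\sum_{j\le m}e_\theta(v_j)\le\sum_{j\le m}2|v_j|/k(j)
\]
for every $m$, so \eqref{add} applies. An incomplete copy of $w_k$ contributes at most $M_k\le m_{k-1}/(k-1)$, while the preceding $|v_j|$ add up to at least $m_{k-1}$. Hence the direction of $S_n\Phi(x)$ tends to $\theta$.

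Now choose the digits $a_k\in A_k$ independently and uniformly, and let $\nu$ be the resulting measure on $\pi(Y)$. We have $m_kM_k\le2|\log r_k|/k$. So $\rho_{\omega w_k^{m_k}}\ge r_k^{3/k}$ for each word $\omega$ as above. The numbers $t_k=r_k^{1+3/k}$ decrease to zero. It follows that two sequences of $Y$ which differ in one of $a_1,\dots,a_k$ project to points at distance at least $t_k$. Thus
\[
\nu([y-t_k/2,\,y+t_k/2])\le1/\#A_k\le r_k^s\qquad\text{for all }y\in\pi(Y).
\]
Therefore $\dP\pi(Y)\ge s$.
\end{proof}

Since $\dP\ge\dH$, the two lemmas prove Theorem \ref{packing} for $\alpha\notin E_*$. If $\alpha\in E_*$ and $\dH\Lambda=\dP\Lambda$, the upper bound is immediate from $b(\alpha)=\dP\Lambda$.

\section{The exceptional levels}

By Theorem \ref{main}, the exact principle fails at $\alpha\in\slope{\partial C}\setminus E_*$ precisely when $s_\infty(\alpha)>\delta(\alpha)$. It fails at $\alpha\in E_*$ precisely when $\delta(\alpha)<\dH\Lambda$. We now give a test for the latter inequality. It should be compared with the sufficient condition for a discontinuity in \cite[Proposition 6.1]{IJ2}.

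Put $s_0=\dH\Lambda$. Assume in this section that $\ell$ is locally H\"older and that $\sum_n|I_n|^s<\infty$ for some $s<s_0$. Then $P(-s_0\ell)=0$. The equilibrium measure $\mu_0$ of $-s_0\ell$ satisfies $h(\mu_0)=s_0\lambda(\mu_0)<\infty$.

\begin{prop}\label{criterion}
Let $\alpha\in D\setminus\slope{\partial C}$. Then $\delta(\alpha)<\dH\Lambda$ if and only if one of the functions $g=g_\alpha$ and $g=-g_\alpha$ satisfies
\[
\inf_n\frac{g(\bar n)}{\ell_n}>-\infty\qquad\text{and}\qquad0<\int g\,d\mu_0\le\infty.
\]
\end{prop}

\begin{proof}
The first condition gives $g\ge-c\ell-c'$, so the integral is defined. By Lemma \ref{F}(2), $\delta(\alpha)=F(\alpha)$.

Suppose that $F(\alpha)<s_0=f(0)$. Then $P(-qg-s\ell)\le0$ for one choice of $g$, some $q>0$ and some $s<s_0$. Lemma \ref{cones}(1) gives the first condition. If $\int g\,d\mu_0\le0$, then $g$ is $\mu_0$-integrable and $P(-qg-s\ell)\ge(s_0-s)\lambda(\mu_0)>0$, a contradiction.

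Conversely, assume both conditions. The locally H\"older functions
\[
u_m(x)=\min\Big\{m,\ \inf_{[x_1\cdots x_m]}g\Big\}
\]
increase to $g$, and each satisfies $|u_m|=O(|\ell|+1)$. By monotone convergence we can fix $m$ with $\int u_m\,d\mu_0>0$. The function $(q,s)\mapsto P(-qu_m-s\ell)$ is finite, and hence analytic, near $(0,s_0)$. It vanishes at that point, and its derivative in $q$ there is negative. So it is negative for some $q>0$ and $s<s_0$. Since $u_m\le g$, we conclude that $F(\alpha)\le s<s_0$.
\end{proof}

\section{Continued fractions}

Let $T$ be the Gauss map, so that the digits of a point are its partial quotients $a_1,a_2,\dots$. Here $|I_n|=1/(n(n+1))$, $\ell_n=2\log n+O(1)$ and $\dH\Lambda=1$. The measure $\mu_0$ is the Gauss measure. In each example $\Phi$ depends only on $a_1$.

\subsection{Four exceptional levels}

\begin{eje}\label{four}
Let $\Phi_n$ be $(1/n,1)$, $(n,n)$, $(2n,n)$ or $(3-1/n,1)$ according as $n\equiv0,1,2$ or $3\pmod4$. These potentials satisfy the hypotheses of \cite[Theorem 1.3]{IJ2}. We have $D=E=[0,3]$, so that theorem gives the exact principle at no level.

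The cone $R$ is generated by $(1,1)$ and $(2,1)$. Hence $E_*=[1,2]$ and $X=\{0,1,2,3\}$, and \eqref{exact} holds at every other level. We check that it fails at all four points of $X$.

The functions $g_1$ and $-g_2$ are bounded below. Each equals $a_1$ when $a_1$ lies in a certain residue class modulo $4$, and so has infinite $\mu_0$-integral. By Proposition \ref{criterion}, $\delta(1)<1=b(1)$ and $\delta(2)<1=b(2)$.

The functions $g_0$ and $-g_3$ are strictly positive, so $\delta(0)=\delta(3)=-\infty$. Each is bounded on a residue class, so $s_\infty(0)=s_\infty(3)=1/2$. By \eqref{all}, $b(0)=b(3)=1/2$.

The failure at the endpoints does not depend on the supremum being empty. If we change $\Phi_3$ to $(3,1)$ and $\Phi_4$ to $(0,1)$, then $\delta(0)=\delta(3)=0$, while $b(0)=b(3)=1/2$ as before.
\end{eje}

\subsection{A denominator which changes sign}

\begin{eje}
Consider the level sets of
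\[
\lim_{n\to\infty}\frac{(-1)^{a_1}+\dots+(-1)^{a_n}}{a_1+\dots+a_n-3n}.
\]
Here $\Phi_n=((-1)^n,n-3)$. The vectors $\Phi_2,\Phi_3,\Phi_4$ generate $\R^2$ as a convex cone, and $R=\R_+(0,1)$. Thus $D=\RP$ and $X=E_*=\{0\}$.

For $\alpha\ne0$, one of $\pm g_\alpha$ is bounded below and has $\mu_0$-integral $+\infty$. So $b(\alpha)=\delta(\alpha)<1$. By Theorem \ref{regular}, $b$ is analytic on $\RP\setminus\{0\}$, including at $\infty$.

At the remaining level $b(0)=1$. The function $g_0$ is bounded, and $\int g_0\,d\mu_0<0$ because $\mu_0[n]$ is strictly decreasing in $n$. Therefore $\delta(0)<1$.
\end{eje}

\subsection{Different Hausdorff and packing spectra}

\begin{eje}
Let $\psi=1$. Let $\phi=1/a_1$ if $a_1$ is a perfect square, and $\phi=a_1$ otherwise. Then $D=[0,\infty]$ and $E_*=\{\infty\}$. Since $\phi>0$, formula \eqref{all} gives $b(0)=s_\infty(0)=1/4$.

Fix a finite $\alpha\ge0$. For small $\epsilon$ and then small $r$, the set $A(L_\alpha,\epsilon,r)$ consists of all the squares and $O(|\log r|)$ other digits. The fixed point with digit $k^2$ is $k^{-2}+O(k^{-4})$, and these points form a set of box dimension $1/3$. Theorem \ref{packing} gives
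\[
\dP J(\alpha)=\max\{b(\alpha),1/3\}.
\]
By upper semicontinuity of $b$, we have $\dH J(\alpha)<\dP J(\alpha)$ for all sufficiently small $\alpha\ge0$.
\end{eje}

\end{document}
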